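\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Gc}{\Gamma_{\rm c}}
\newcommand{\Olim}{\cO_{\rm lim}}
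\newcommand{\lam}{[[\lambda]]}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Kill}{Kill}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Crossed products and Haag duality in the BRST formalism]{Crossed products and Haag duality in the BRST formalism for perturbative gravity and Yang--Mills theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, to all orders in the coupling constant, the algebra of gauge-invariant observables of a region in renormalized perturbative gravity and Yang--Mills theory. The background is any solution with compact Cauchy surfaces, and the region is assumed to have no Killing fields. We prove that the weak-coupling limit of this algebra is a crossed product of the linearized observables by the enveloping algebra of the Killing fields of the complementary region. Thus the Taub charges of the complement can be measured from outside, and higher orders reveal nothing further. We also prove Haag duality: the commutant of the algebra consists exactly of the observables localized in the complement. In gravity this commutant is trivial if the complement is a small ball of constant curvature.
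\end{abstract}

\maketitle

\section{Introduction \& summary}

\subsection{Introduction}
The BRST formalism describes the observables of a gauge theory as the cohomology of a differential. For linearized theories on curved spacetime this description was worked out by Wrochna and Zahn \cite{WZ}, with perturbation theory as the intended application. They found that the linear phase space can be degenerate because of the background field as well as because of topology: the flux through a closed surface can be a non-zero observable that commutes with all others. Such fluxes also spoil the net structure of the theory. The flux around a symmetric region $F$ is a non-zero element of the algebra of the surrounding region $E$, but it vanishes in the global algebra by the linearized Gauss law (see \cite{SDH} for the Maxwell field).

In gravity and Yang--Mills theory the field is its own source, and the same flux equals the coupling constant $\lambda$ times the charge contained in $F$. An observer in $E$ who divides by $\lambda$ therefore has access to operators that do not belong to the linearized theory of $E$. This is the mechanism behind the crossed product algebras of \cite{Wi,CLPW}, and it is central to the debate on how information is localized in quantum gravity \cite{DG2,CGPR,ACMP}. It leaves open whether other combinations of observables in $E$, divided by higher powers of $\lambda$, reveal more about $F$. In the present paper we answer this question in the renormalized theory, and we compute the commutant of the algebra of $E$.

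\subsection*{Main results}
Consider Einstein gravity or Yang--Mills theory in four dimensions, expanded around a solution with compact Cauchy surface $\Sigma$. For open $U\subset\Sigma$ let $\cO(U)$ be the BRST cohomology, in ghost number zero, of the interacting fields localized in $U$. It is an algebra over $\cc\lam$. Let $\cP(U)$ be its counterpart in the linearized theory, and set $\cO=\cO(\Sigma)$, $\cP=\cP(\Sigma)$. We denote by $\iota:\cO(U)\to\cO$ the map induced by inclusion.

Let $F\subset\Sigma$ be a compact domain and $E=\Sigma\setminus F$. We assume that the background has no Killing fields on $E$ (for Yang--Mills theory, no covariantly constant gauge parameters). In physical terms, $E$ contains a reference frame. The Lie algebra $\fk$ of Killing fields near $F$ is arbitrary. Under this assumption $\cO/\lambda\cO=\cP$, and we define the \emph{weak-coupling limit} of $\cO(E)$ by
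\begin{equation}\label{eq:lim}
\Olim(E)=\{X \bmod \lambda\;:\; X\in\cO,\ \ \lambda^kX\in\iota\cO(E)\text{ for some }k\geq0\}\subset\cP .
\end{equation}
This algebra contains the leading term of everything that can be measured in $E$, however high the order at which that term appears. Let $\cP_E$ be the image of $\cP(E)$ in $\cP$. Our first result, Thm.~\ref{thm:crossed}, states that $\cO(E)\to\cO$ is injective and that
\begin{equation}\label{eq:main1}
\Olim(E)=\cP_E * \mathcal U(\fk).
\end{equation}
The right-hand side is a crossed product by the enveloping algebra of $\fk$, in the sense of ring theory \cite[\S1.7]{MR}. The additional generators $Q_\xi$, $\xi\in\fk$, are the Taub charges of $F$: they generate the action of $\xi$ on the linearized observables of $F$. Our second result, Thm.~\ref{thm:duality}, is Haag duality,
\begin{equation}\label{eq:main2}
\big(\iota\cO(E)\big)'=\bigcap_{U\supset F}\iota\cO(U).
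\end{equation}
The commutant is taken in $\cO$, and $U$ runs over the open neighbourhoods of $F$.

The only input from renormalization theory, apart from causal factorization, is the BRST Ward identity, stated as Hypothesis \ref{hyp:brst}. We take it from the literature. No choice of state enters the results.

\subsection*{Relation to other works}
That the charges of Killing fields must be added to the linearized quantum theory goes back to Moncrief \cite{Mo}. Crossed products were introduced into the subject by Witten \cite{Wi} and by Chandrasekaran, Longo, Penington and Witten \cite{CLPW}, and developed in \cite{JSS,KLS,CF} among others. Their relation to Taub charges is explained in \cite{DEHK}. These works impose the constraints of the lowest non-trivial order on a quantum field theory on a fixed background. Here the crossed product is derived from the renormalized interacting theory, and is shown to exhaust the limit.

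Donnelly and Giddings \cite{DG1,DG2} showed at first order around Minkowski space that the field outside a region need only depend on its Poincar\'e charges. Chowdhury, Godet, Papadoulaki and Raju \cite{CGPR} argued that, in anti-de Sitter space, correlations of the energy with boundary fields already determine the state. For backgrounds without symmetries, arguments for the existence of localized observables to all orders are given in \cite{BBPSV,ACMP}; see \cite{Fo} for the classical problem. Formulas \eqref{eq:main1} and \eqref{eq:main2} describe the symmetric and the non-symmetric case together. To our knowledge neither has been proved before.

Two of our tools have well-known models. Lifting observables order by order is a form of the deformation argument of D\"utsch and Fredenhagen \cite{DF}. Solving the adjoint of an overdetermined equation with compact support, by integration along curves, is an idea of Bogovskii, developed in generality in \cite{IMOT}; see also \cite{De}. We prove the versions that we need.

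\subsection{Outlook}
Our results concern algebras of formal power series. We do not construct von Neumann completions, and make no claim about their type. We also do not treat non-compact Cauchy surfaces, or backgrounds with global Killing fields such as de Sitter space itself. In the latter case one expects the limit to be a Hamiltonian reduction by the Taub charges, but the cohomology in non-zero ghost number no longer vanishes and further obstructions may occur.

\subsection{Plan of the paper}
In Sect.~\ref{sec:linear} we construct a contraction of the linear BRST complex with control of supports. In Sect.~\ref{sec:quantum} we transfer it to the algebra of Wick polynomials and define the interacting net. Formula \eqref{eq:main1} is proved in Sect.~\ref{sec:limit} and formula \eqref{eq:main2} in Sect.~\ref{sec:duality}. Sect.~\ref{sec:examples} contains examples.

\section{The linearized theory}\label{sec:linear}

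\subsection{Notations --- backgrounds}
Let $(M,g)$ be an oriented, globally hyperbolic spacetime of dimension four. Let $t$ be a Cauchy temporal function, and assume that $\Sigma=\{t=0\}$ is compact and connected. We write $J(Z)=J^+(Z)\cup J^-(Z)$. For open $U\subset\Sigma$, the Cauchy development of $U$ is denoted $M_U$. Sections are complex, and pairings $(\cdot|\cdot)$ and adjoints are bilinear.

We consider two theories. In each, a gauge parameter $c\in\Gamma(M;V_0)$ changes the perturbation $A\in\Gamma(M;V_1)$ by $Kc+\lambda\cL_cA$.
\begin{itemize}
\item \emph{Yang--Mills theory} with compact semisimple Lie algebra $\fg$, around a smooth solution. Here $V_0$ is the adjoint bundle, $V_1=T^*M\otimes V_0$, $K$ is the background covariant derivative, and $\cL_cA=[A,c]$.
\item \emph{Gravity}, around a solution of ${\rm Ric}=\Lambda g$. Here $V_0=TM$ and $V_1=S^2T^*M$, with fibre metric $A^{ab}A'_{ab}-\frac12\tr A\tr A'$. The operator $\cL_c$ is the Lie derivative and $Kc=\cL_cg$.
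\end{itemize}
Let $P$ be the linearized field operator. With suitable normalizations, $D=P+KK^*$ and $R=K^*K$ are normally hyperbolic and formally self-adjoint, and $DK=KR$ \cite{HS,GMW}. We denote by $G$ the causal propagator of either operator. It satisfies $GK=KG$ and $GK^*=K^*G$.

Let $\cS_0=\Ker R$ and $\cS_1=\Ker D$ be the spaces of smooth solutions. After elimination of the Lagrange multiplier, the solutions of the BRST system in Feynman gauge and the BRST operator are \cite[Subsect.~2.7]{WZ}
\[
\cS=\cS_1\oplus\cS_0\oplus\cS_0\ni\phi=(A,c,\bar c),\qquad \gamma\phi=(Kc,0,K^*A).
\]
We call $A\in\cS_1$ \emph{physical} if $K^*A=0$, and we identify $A$ with $(A,0,0)$.

A solution is \emph{supported in} $Z\subset\Sigma$ if its Cauchy data are. Two solutions agree \emph{near} $Z$ if their Cauchy data agree on a neighbourhood of $Z$. A \emph{switching function} is a smooth function $\theta$ of $t$ that equals $0$ in the far past and $1$ in the far future. For $u,v\in\cS_1$ one has
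\[
u=G[D,\theta]u,\qquad\text{and}\qquad \langle u,v\rangle:=(u|[D,\theta]v)
\]
is Green's pairing of the Cauchy data. The same holds on $\cS_0$ with $R$ in place of $D$, and $\langle Kc,A\rangle=\langle c,K^*A\rangle$.

For open $\Omega\subset M$ let $\Kill(\Omega)$ be the space of $\xi\in\Gamma(\Omega;V_0)$ with $K\xi=0$. We call these \emph{Killing fields} in both theories, and write $\Kill(U)=\Kill(M_U)$. Their bracket is normalized by $\cL_{[\xi,\eta]}=[\cL_\xi,\cL_\eta]$. The operator $\cL_\xi$ is antisymmetric and preserves $\Ker K^*$.

There are a bundle $\cT$ with connection $\fd$, differential operators $j,\ell$ and a bundle map $\pi$ such that
\begin{equation}\label{eq:prolong}
\fd\, jc=\ell Kc,\qquad \pi jc=c,
\end{equation}
and such that $j$ maps the Killing fields onto the parallel sections. For Yang--Mills theory $\fd=K$. For gravity $\fd$ is the Killing transport and $jc=(c,\nabla_{[a}c_{b]})$ \cite{Ge}. In particular, on a connected set a Killing field is determined by its germ at one point, and $\dim\Kill$ is at most the rank of $\cT$.

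\subsection{Inverting $K^*$ with compact support}

\begin{lemma}\label{lem:solve}
Let $\Omega\subset M$ be open and connected. Suppose that $f\in\Gc(\Omega;V_0)$ is orthogonal to $\Kill(\Omega)$. Then $f=K^*a$ for some $a\in\Gc(\Omega;V_1)$. For $f$ supported in a fixed compact set, $a$ can be chosen linear and continuous in $f$, with support in a fixed compact set.
\end{lemma}

\begin{proof}
Let $v=\pi^{\rm t}f$. This section of $\cT^*$ is orthogonal to the parallel sections. By \eqref{eq:prolong} it suffices to solve $\fd^{\rm t}w=v$ and to put $a=\ell^{\rm t}w$.

Let $\Psi_i$ be a basis of the parallel sections, and let $\Psi^i$ be pointwise dual sections of $\cT^*$. The functions $v(\Psi_i)$ have integral zero. By de Rham's theorem they are divergences of compactly supported vector fields $X_i$. Subtracting $\fd^{\rm t}(-\sum X_i\otimes\Psi^i)$ from $v$, we may assume that $v$ takes values in the subbundle $\cN\subset\cT^*$ that annihilates all $\Psi_i$.

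Fix $y_0\in\Omega$. The $\Psi_i(y_0)$ span the fixed space of the holonomy group. Hence $\cN_{y_0}$ is the sum of the ranges of $\Hol^{\rm t}-1$ over finitely many smooth loops in $\Omega$. As $M$ is orientable, each loop extends to a family of loops $\tau\mapsto\Phi_\tau(y)$, for $y$ near $y_0$, where each $\Phi_\tau$ is an embedding and $\Phi_0=\Phi_1={\rm id}$. The ranges of the corresponding $\Hol(y)^{\rm t}-1$ lie in $\cN_y$, and they span it for $y$ near $y_0$. By a partition of unity we may therefore assume that $v=(\Hol^{\rm t}-1)v'$, with $v'$ smooth and supported near $y_0$.

Let $\Pi_\tau(y)$ be the parallel transport from $\Phi_\tau(y)$ back to $y$, so that $\Hol=\Pi_1$. For every section $\Psi$ of $\cT$,
\[
(\Hol(y)-1)\Psi(y)=\int_0^1\Pi_\tau(y)\,(\fd_{\partial_\tau\Phi_\tau}\Psi)(\Phi_\tau(y))\,d\tau .
\]
Pair this with $v'$ and change variables by $\Phi_\tau$. The result is $\int v(\Psi)=\int w(\fd\Psi)$, with $w$ smooth and compactly supported. All steps can be performed linearly and continuously.
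\end{proof}

\begin{lemma}\label{lem:pdo}
Let $\Omega\subset M$ be open, with finitely many components, and let $\chi\in C_{\rm c}^\infty(\Omega)$. Let $\xi_i$ be a basis of $\Kill(\Omega)$, and let $\zeta^i\in\Gc(\Omega;V_0)$ satisfy $(\xi_i|\zeta^k)=\delta_i^k$. Then there is a classical pseudodifferential operator $C_0$ of order $-1$, with kernel compactly supported in $\Omega\times\Omega$, such that
\[
K^*C_0f=\chi f-\textstyle\sum_i(\xi_i|\chi f)\zeta^i .
\]
\end{lemma}

\begin{proof}
The principal symbol of $K^*$ is surjective. So there is an operator $C_1$ of the stated kind with $K^*C_1=\chi-S_1$, where $S_1$ is smoothing. The range of $S=S_1-\sum\zeta^i(\xi_i|\chi\,\cdot)$ is orthogonal to $\Kill(\Omega)$. Apply Lemma \ref{lem:solve} on each component to the first variable of the kernel of $S$. This gives $S=K^*S'$, where $S'$ has a smooth, compactly supported kernel. Put $C_0=C_1+S'$.
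\end{proof}

\subsection{Contraction of the BRST complex}

An operator between spaces of solutions is \emph{admissible} if it is a finite sum of products of operators $Ga$, where $a$ is pseudodifferential with compactly supported kernel. The identity, $K$ and $K^*$ are admissible. An operator is \emph{confined} to a compact set $Z\subset\Sigma$ if its values are supported in $Z$ and it annihilates the solutions that vanish near $Z$.

\begin{proposition}\label{prop:ops}
Let $U\subset\Sigma$ be open, with finitely many components, and let $Z\subset U$ be compact. If $U=\Sigma$, assume $\Kill(\Sigma)=0$. There are admissible operators
\[
B:\cS_1\to\cS_0,\qquad C:\cS_0\to\cS_1,\qquad m:\cS_i\to\cS_i\quad(i=0,1),
\]
confined to a compact subset of $U$, with the following properties.
\begin{enumerate}
\item Near $Z$ one has $mu=u$ and $K^*Cf=f$, and $c-BKc$ agrees with an element of $\Kill(U)$.
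\item If $f\in\cS_0$ is supported in $Z$, then $K^*Cf=f-\sum_i\langle\xi_i,f\rangle f^i$. Here $\xi_i$ is any given basis of $\Kill(U)$, and the $f^i\in\cS_0$ are fixed solutions supported in $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\theta$ so that $J(Z)\cap\supp d\theta\subset M_U$. Choose $\chi\in C_{\rm c}^\infty(M_U)$ equal to $1$ near this compact set. If $U\neq\Sigma$, no component of $U$ is contained in $Z$. Killing fields are determined by their germs, so the $\zeta^i$ in Lemma \ref{lem:pdo} for $\Omega=M_U$ can be taken with support in $M_{U\setminus Z}$. Put
\[
C=GC_0[R,\theta],\qquad B=G[R,\theta]C_0^*,\qquad f^i=G\zeta^i,
\]
and let $m=G\chi[R,\theta]$ on $\cS_0$ and $m=G\chi[D,\theta]$ on $\cS_1$. These operators are confined to a compact subset of $U$, and
\begin{align*}
K^*Cf&=mf-\textstyle\sum_i(\xi_i|\chi[R,\theta]f)f^i,\\
BKc&=G[R,\theta]\chi\big(c-\textstyle\sum_i(\zeta^i|c)\xi_i\big).
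\end{align*}
The $f^i$ vanish near $Z$. The cutoff $\chi$ changes the sources in these formulas only outside $J(Z)$, so it does not affect the Cauchy data near $Z$. This gives (1). If $f$ is supported in $Z$ then $\chi[R,\theta]f=[R,\theta]f$, which gives (2).
\end{proof}

With these operators we set $h\phi=(C\bar c,BA,0)$ and $p=1-\gamma h-h\gamma$, that is,
\begin{equation}\label{eq:p}
p\phi=(A-KBA-CK^*A,\ c-BKc,\ \bar c-K^*C\bar c).
\end{equation}
Then $p$ commutes with $\gamma$. By Prop.~\ref{prop:ops}(1), its values lie in
\[
\cZ(Z,U)=\{\phi\in\cS:\ \text{near }Z,\ \ K^*A=0,\ \ \bar c=0,\ \ c\in\Kill(U)\}.
\]

\section{The quantized theory}\label{sec:quantum}

From now on we assume $\Kill(\Sigma)=0$, and we set $\hbar=1$. Brackets are graded commutators, and signs follow the Koszul rule.

\subsection{The free algebra}
Let $\fW$ be the on-shell algebra of Wick polynomials \cite{HW,Ho}. Its elements are the graded polynomials
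\[
X(\phi)=\textstyle\sum_{n\leq N}w_n(\phi^{\otimes n}),\qquad \phi\in\cS,
\]
where $c$ and $\bar c$ are odd, of ghost number $1$ and $-1$. Each $w_n$ is a compactly supported distribution on $M^n$. Its wave front set contains no point whose covectors all lie in the closed forward cone, and none whose covectors all lie in the closed backward cone. The product is given by Wick's formula with a Hadamard bisolution $W$, which need not be positive. Different choices of $W$ give canonically isomorphic algebras. The product differs from the pointwise one by terms whose degree is lower by at least two.

\begin{lemma}\label{lem:wick}
\begin{enumerate}
\item Inserting admissible operators into the arguments of the $w_n$ maps $\fW$ to itself.
\item $W$ can be chosen so that $(\gamma\otimes1+1\otimes\gamma)W=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): The kernel of an admissible operator has compact support in its second variable. Its primed wave front set consists of pairs of non-zero null covectors with the same time orientation. By \cite[Thm.~8.2.14]{Hor}, inserting it into one argument either replaces the covector of that argument by one of the same time orientation, or leaves it equal to zero. The other covectors are unchanged. This preserves the wave front set condition.

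(2): The commutator function is $\gamma$-invariant, so $W'=(\gamma\otimes1+1\otimes\gamma)W$ is graded symmetric. It also satisfies the one-sided Hadamard wave front set condition, and is therefore smooth. It is a cycle of non-zero ghost number. For $Z=U=\Sigma$ the operator \eqref{eq:p} has no ghost or antighost component, so $(p\otimes p)W'=0$. The homotopy $h\otimes1+p\otimes h$ then shows that $W'$ is the boundary of a smooth bisolution, which we may symmetrize. Subtract this bisolution from $W$.
\end{proof}

We fix such a $W$. The free BRST differential is then
\[
(s_0X)(\phi)=dX(\phi)[\gamma\phi],
\]
and it is a derivation of both products. For $\psi\in\cS$, the derivative $\partial_\psi$ is inner: $\partial_\psi=[l_\psi,\cdot\,]$, where the linear element $l_\psi$ is a non-zero multiple of Green's pairing with $\psi$. One has $s_0l_\psi=\pm l_{\gamma\psi}$. The linear field $A(f):\phi\mapsto(f|A)$ is a non-zero multiple of $l_{Gf}$.

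We say that $X$ is \emph{localized} in a compact set $Z\subset\Sigma$ if $\partial_\psi X=0$ for all $\psi$ that vanish near $Z$. Such elements form an $s_0$-stable subalgebra $\fW(Z)$. For open $U$ let $\fW(U)$ be the union of the $\fW(Z)$ over compact $Z\subset U$. If $X\in\fW(Z)$ then $X=X\circ m$, so the kernels of $X$ can be taken with support in $M_U$, for any neighbourhood $U$ of $Z$. Hence elements localized in disjoint compact sets commute.

The algebra of linearized observables of $U$ is $\cP(U)=H^0(\fW(U),s_0)$.

\begin{proposition}\label{prop:exact}
Let $U\subset\Sigma$ be open, with finitely many components, and let $Z\subset U$ be compact. If $X\in\fW(Z)$ is closed and vanishes on $\cZ(Z,U)$, then $X\in s_0\fW(U)$. In particular:
\begin{enumerate}
\item if $\Kill(U)=0$, then $H^k(\fW(U),s_0)=0$ for $k\neq0$;
\item a closed element of ghost number $0$ is exact in $\fW$ iff it vanishes on the physical solutions.
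\end{enumerate}
\end{proposition}

\begin{proof}
Define $\cH X$ by inserting $\sum_k p^{\otimes(k-1)}\otimes h\otimes1^{\otimes(n-k)}$ into $w_n$. The relation $1-p=\gamma h+h\gamma$ gives the usual homotopy formula
\[
X-X\circ p=s_0\cH X+\cH s_0X .
\]
By Lemma \ref{lem:wick}, $\cH X\in\fW$. Since $h$ is confined to a compact subset of $U$, we have $\cH X\in\fW(U)$. Under the assumptions $s_0X=0$ and $X\circ p=0$, which proves the first claim.

If $X$ has non-zero ghost number, each of its terms contains $c$ or $\bar c$. Both vanish near $Z$ on $\cZ(Z,U)$ when $\Kill(U)=0$. This gives (1). For (2) take $Z=U=\Sigma$, and note that exact elements vanish on $\Ker\gamma$.
\end{proof}

\subsection{Interacting fields}
Let $M_+=\{0<t<1\}$. Multiply the interaction by a compactly supported cutoff $\vartheta(t)$ equal to $1$ near $[0,1]$. Let $\Phi$ be a local polynomial in the fields and their derivatives, and let $f$ be a test section supported in $M_+$. Bogoliubov's formula defines the interacting field $\Phi_\lambda(f)=\Phi(f)+O(\lambda)\in\fW\lam$. Causal factorization has the following standard consequences \cite{BF,Ho}.
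\begin{itemize}
\item The kernels of all coefficients of $\Phi_\lambda(f)$ are supported in $J^-(\supp f)\cap\supp\vartheta$.
\item A change of $\vartheta$ in $\{t<0\}$ conjugates all $\Phi_\lambda(f)$ by one and the same element of $1+\lambda\fW\lam$.
\item Interacting fields with causally disjoint supports commute.
\end{itemize}
Gauge invariance of the renormalized theory is expressed as follows.

\begin{hypothesis}\label{hyp:brst}
There is a $\cc\lam$-linear graded derivation $s=s_0+O(\lambda)$ of $\fW\lam$, of ghost number $1$, such that:
\begin{enumerate}
\item $s^2=0$;
\item $s\Phi_\lambda(f)$ is a $\lambda$-adically convergent sum of interacting fields whose test sections are supported in $\supp f$;
\item if $K^*f=0$, then $sA_\lambda(f)=\lambda(\cL_cA)(f)+O(\lambda^2)$.
\end{enumerate}
\end{hypothesis}

This is the usual outcome of renormalization without gauge anomaly. The derivation $s$ is the commutator with the interacting BRST charge, taken modulo the free field equations and with the antifields set to zero. The Ward identity reads $s\Phi_\lambda=(\hat s\Phi)_\lambda$, where $\hat s$ is the local, nilpotent quantum BRST differential. It gives (1) and (2). It also gives (3), because $\hat sA=Kc+\lambda\cL_cA+O(\lambda^2)$ and $(Kc)_\lambda(f)=c_\lambda(K^*f)=0$. Here a quantum correction to $\hat sA$ of order $\lambda$ would be independent of the fields, which is excluded by its ghost number.

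For Yang--Mills theory the Ward identity is proved in \cite{Ho} around the trivial connection, and in \cite{TZ} around any solution. For general gauge theories it follows from the quantum master equation \cite{FR,Re,Fr}. For gravity that equation is obtained in \cite{BFR}, using the local BRST cohomology computed in \cite{BBH}. We assume Hypothesis \ref{hyp:brst} throughout.

\subsection{Local algebras}
The \emph{shadow} of a test section $f$ on $M_+$ is $\sh f=J^-(\supp f)\cap\Sigma$.

\begin{definition}
For compact $Z\subset\Sigma$, let $\fA(Z)$ be the graded commutant in $\fW\lam$ of all $\Phi_\lambda(f)$ with $\sh f\cap Z=\emptyset$. For open $U\subset\Sigma$, let $\fA(U)$ be the $\lambda$-adic closure of the union of the $\fA(Z)$, $Z\subset U$. The algebra of observables of $U$ is $\cO(U)=H^0(\fA(U),s)$.
\end{definition}

The algebra $\fA(Z)$ contains the interacting fields with shadow in $Z$. It is $\lambda$-adically closed, and it is $s$-stable by Hypothesis \ref{hyp:brst}(2). Moreover $\lambda X\in\fA(Z)$ implies $X\in\fA(Z)$. The same statements hold for $\fA(U)$. The next lemma shows that $\fA(U)$ is the completion of the local algebras obtained by switching on the interaction just before $\Sigma$. We write $X_0$ for the coefficient of $\lambda^0$ in $X$, and $Z^\epsilon$ for the closed $\epsilon$-neighbourhood of $Z$.

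\begin{lemma}\label{lem:net}
\begin{enumerate}
\item If $X\in\fA(Z)$ then $X_0\in\fW(Z)$.
\item For each $\epsilon>0$ there is an automorphism $\alpha_\epsilon={\rm id}+O(\lambda)$ of $\fW\lam$ with $\alpha_\epsilon\fW(Z)\subset\fA(Z^\epsilon)$ for all $Z$.
\item If $Z$ and $Z'$ are disjoint, then $\fA(Z)$ and $\fA(Z')$ commute.
\end{enumerate}
In particular $\fA(U)/\lambda\fA(U)=\fW(U)$.
\end{lemma}

\begin{proof}
(1): Let $\psi\in\cS$ vanish near $Z$. A switching function with $d\theta$ supported just above $\Sigma$ gives $\psi=Gf$ with $\sh f\cap Z=\emptyset$. The element $X_0$ commutes with the linear field smeared with $f$, so $\partial_\psi X_0=0$.

(2): Replace $\vartheta$ by a cutoff that vanishes for $t<-\epsilon'$, and let $\alpha_\epsilon$ be the conjugation that maps the new interacting fields to the old ones. For small $\epsilon'$, the coefficients of $\alpha_\epsilon^{-1}\Phi_\lambda(f)$ are localized in $(\sh f)^{\epsilon/2}$ for every $f$. They therefore commute with $\fW(Z)$ if $\sh f\cap Z^\epsilon=\emptyset$.

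(3): Let $X\in\fA(Z)$. By (1) and (2), $X-\alpha_\epsilon X_0\in\lambda\fA(Z^\epsilon)$. Iterating,
\[
X\equiv\alpha_\epsilon\big(\textstyle\sum_{k<N}\lambda^kX^{(k)}\big)\bmod\lambda^N,\qquad X^{(k)}\in\fW(Z^{N\epsilon}).
\]
Expand $Y\in\fA(Z')$ in the same way, with the same $\epsilon$, chosen so that $Z^{N\epsilon}$ and $Z'^{N\epsilon}$ are disjoint. Then $[X,Y]\equiv0\bmod\lambda^N$, and $N$ is arbitrary.
\end{proof}

\begin{proposition}\label{prop:flat}
Let $U$ be open, with finitely many components, and suppose $\Kill(U)=0$. Then every closed element of $\fW(U)$ of ghost number $0$ is the leading coefficient of a closed element of $\fA(U)$. The module $\cO(U)$ has no $\lambda$-torsion, $\bigcap_n\lambda^n\cO(U)=0$, and $\cO(U)/\lambda\cO(U)=\cP(U)$.
\end{proposition}

\begin{proof}
Let $X\in\fA(U)$ have ghost number $0$ and $sX\in\lambda^n\fA(U)$, with $n\geq1$. The leading coefficient of $\lambda^{-n}sX$ is closed, of ghost number $1$. By Prop.~\ref{prop:exact} it equals $s_0T_0$ for some $T\in\fA(U)$. Then $s(X-\lambda^nT)\in\lambda^{n+1}\fA(U)$. Iteration gives the first claim.

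Let $T\in\fA(U)$ have ghost number $-1$ and $sT\in\lambda\fA(U)$. Then $T_0$ is closed, hence exact, so $T=sT'+\lambda T''$ and $sT=\lambda sT''$. It follows that an exact element of ghost number $0$ that is divisible by $\lambda^n$ lies in $\lambda^ns\fA(U)$. So there is no torsion, and the exact elements form a $\lambda$-adically closed subspace. Finally, if $X$ is closed and $X_0=s_0T_0$, then $X-sT$ is $\lambda$ times a closed element.
\end{proof}

This applies in particular to $\cO=\cO(\Sigma)$ and $\cP=\cP(\Sigma)$, so that \eqref{eq:lim} defines a subalgebra of $\cP$.

\section{The weak-coupling limit}\label{sec:limit}

\subsection{Statement of the result}

\begin{hypothesis}\label{hyp:region}
The set $F\subset\Sigma$ is a compact domain with smooth boundary, not necessarily connected. Its complement $E$ is non-empty, and $\Kill(E)=0$.
\end{hypothesis}

This implies $\Kill(\Sigma)=0$. Let $U_\delta$ and $F_\delta$ be the open and the closed $\delta$-neighbourhood of $F$, and let $E_\delta=\Sigma\setminus F_\delta$. Let $\fk$ be the Lie algebra of germs of Killing fields along $F$. For small $\delta$, the dimensions of $\Kill(U_\delta)$ and $\Kill(E_\delta)$ are monotone and bounded. So there is a collar width $\delta_*>0$ such that
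\[
\Kill(U_\delta)=\fk,\qquad\Kill(E_\delta)=0\qquad\text{for }0<\delta\leq\delta_* .
\]
Fix a basis $\xi_1,\dots,\xi_d$ of $\fk$. Let $\cF$ be the space of $f\in\Gc(M_+;V_1)$ with $K^*f=0$ and $\sh f\subset F$. Recall that $\cP_E$ is the image of $\cP(E)$ in $\cP$.

\begin{theorem}\label{thm:crossed}
Assume Hypotheses \ref{hyp:brst} and \ref{hyp:region}. There are elements $Q_\xi\in\cP$, linear in $\xi\in\fk$, such that the following hold.
\begin{enumerate}
\item The map $\iota:\cO(E)\to\cO$ is injective.
\item $\Olim(E)$ is the free left $\cP_E$-module with basis $Q^\alpha=Q_{\xi_1}^{\alpha_1}\cdots Q_{\xi_d}^{\alpha_d}$, $\alpha\in\mathbb N^d$.
\item $[Q_\xi,\cP_E]\subset\cP_E$ and $[Q_\xi,Q_\eta]-Q_{[\xi,\eta]}\in\cP_E$.
\item $[Q_\xi,A(f)]=A(\cL_\xi f)$ for all $f\in\cF$. This determines $Q_\xi\in\Olim(E)$ up to an element of $\cP_E$.
\end{enumerate}
\end{theorem}

Statements (2) and (3) are the definition of the crossed product in \eqref{eq:main1}. The proof has three steps. We first show that the Gauss charges generate the kernel of $\cP(E)\to\cP$. We then show that in the interacting theory they become $\lambda Q_\xi+O(\lambda^2)$. Finally we show that the $Q_\xi$ satisfy no relation over $\cP_E$, which excludes further cancellations at higher order.

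\subsection{Gauss charges}
Choose $\kappa_\xi\in\cS_0$, linear in $\xi\in\fk$ and equal to $\xi$ near $F$. Put
\[
\beta_\xi=l_{(0,\kappa_\xi,0)},\qquad q_\xi=s_0\beta_\xi .
\]
The \emph{Gauss charge} $q_\xi$ is a fixed non-zero multiple of $\langle K\kappa_\xi,A\rangle=\langle\kappa_\xi,K^*A\rangle$. Since $K\kappa_\xi$ is supported in $E$, it is a closed element of $\fW(E)$. It is exact in $\fW$. It is central in $\cP(E)$, because for closed $Y\in\fW(E)$,
\begin{equation}\label{eq:central}
[q_\xi,Y]=s_0[\beta_\xi,Y],\qquad[\beta_\xi,Y]=\partial_{(0,\kappa_\xi,0)}Y\in\fW(E).
\end{equation}
We abbreviate $q_a=q_{\xi_a}$ and $\kappa_a=\kappa_{\xi_a}$.

\begin{lemma}\label{lem:kernel}
Let $X\in\fW(E)$ be closed, of ghost number $0$ and degree at most $n$. Suppose that $X$ is exact in $\fW$. Then, modulo $s_0\fW(E)$, it is a sum of pointwise products $\sum_aY_a\cdot q_a$, with closed $Y_a\in\fW(E)$ of degree at most $n-1$.
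\end{lemma}

\begin{proof}
Choose $\delta\leq\delta_*$ so that $X$ is localized, and all $K\kappa_a$ are supported, in $Z=\Sigma\setminus U_\delta$. Then $\kappa_a=\xi_a$ on $U_\delta$. Let $C$ and $f^a$ be given by Prop.~\ref{prop:ops} for the pair $F_{\delta/2}\subset U_\delta$. By the same proposition for $U=\Sigma$, there are $A^a\in\cS_1$ with $K^*A^a=f^a$. Define
\[
n_a(A)=\langle\kappa_a,K^*A\rangle,\qquad\rho_\tau\phi=\phi-\tau\textstyle\sum_an_a(A)A^a .
\]
Then
\[
X-X\circ\rho_1=\sum_aY_a\cdot n_a,\qquad Y_a=\int_0^1(\partial_{A^a}X)\circ\rho_\tau\,d\tau .
\]
The $Y_a$ are localized in $Z$ and have degree at most $n-1$. They are closed, because $n_a\circ\gamma=0$ and $\gamma A^a=(0,0,f^a)$ vanishes near $Z$.

It remains to show that the closed element $X\circ\rho_1$ is exact in $\fW(E)$. We apply Prop.~\ref{prop:exact} to the compact set $Z'=\Sigma\setminus U_{\delta/2}\subset E$. Suppose $K^*A$ vanishes near $Z'$. By Prop.~\ref{prop:ops}(2), $\rho_1A-CK^*A$ is physical. The term $CK^*A$ vanishes near $Z$. As $X$ is exact in $\fW$,
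\[
X(\rho_1A)=X(\rho_1A-CK^*A)=0.\qedhere
\]
\end{proof}

Filter $\cP(E)$ by the degree of representatives. Choose a basis $(y_i)$ of $\cP_E$ adapted to the image of this filtration, and preimages $Y_i\in\cP(E)$ of the same degrees. We claim that
\begin{equation}\label{eq:span}
\text{the products }Y_i\,q^\alpha\text{ span }\cP(E),\qquad q^\alpha=q_1^{\alpha_1}\cdots q_d^{\alpha_d}.
\end{equation}
Indeed, an element of degree at most $n$ is mapped to zero in $\cP$ after subtracting a combination of $Y_i$ of degree at most $n$. Lemma \ref{lem:kernel} then applies. The pointwise product $Y_a\cdot q_a$ differs from the product $Y_aq_a$ by a closed element of $\fW(E)$ of lower degree. The claim follows by induction on $n$.

\subsection{Taub charges}
By Prop.~\ref{prop:flat} there are closed elements $\hat q_\xi\in\fA(E)$ with leading coefficients $q_\xi$, and we take them linear in $\xi$. Define $\hat Q_\xi\in\fW\lam$ by
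\begin{equation}\label{eq:gauss}
\hat q_\xi-s\beta_\xi=\lambda\hat Q_\xi .
\end{equation}
Then $\hat Q_\xi$ is closed, and $\iota\hat q_\xi=\lambda\hat Q_\xi$ in $\cO$. This is the Gauss law of the interacting theory. Let $Q_\xi\in\cP$ be the class of the leading coefficient of $\hat Q_\xi$.

\begin{lemma}\label{lem:taub}
For $f\in\cF$ one has $[Q_\xi,A(f)]=A(\cL_\xi f)$ in $\cP$.
\end{lemma}

\begin{proof}
The field $A_\lambda(f)$ commutes with $\fA(E)$. Hence \eqref{eq:gauss} gives
\[
\lambda[\hat Q_\xi,A_\lambda(f)]=-[s\beta_\xi,A_\lambda(f)]=-s[\beta_\xi,A_\lambda(f)]-[\beta_\xi,sA_\lambda(f)].
\]
The operator $[\beta_\xi,\cdot\,]$ differentiates with respect to the ghost in the direction $\kappa_\xi$. So $[\beta_\xi,A_\lambda(f)]=O(\lambda)$, and the coefficient of $\lambda$ in the first term is $s_0$-exact. By Hypothesis \ref{hyp:brst}(3), the coefficient of $\lambda$ in the second term is $-(f|\cL_{\kappa_\xi}A)$. Since $\kappa_\xi=\xi$ near $\supp f$, this equals $A(\cL_\xi f)$.
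\end{proof}

For $f\in\cF$ consider the derivation $\delta_f=[\,\cdot\,,A(f)]$ of $\cP$. These derivations commute with each other, lower the degree, and annihilate $\cP_E$. By Lemma \ref{lem:taub},
\[
b_\xi(f,f'):=\delta_{f'}\delta_fQ_\xi=[A(\cL_\xi f),A(f')]
\]
is a number. It is symmetric in $f,f'$, and it is a fixed non-zero multiple of $(\cL_\xi f|Gf')$.

\begin{lemma}\label{lem:nonzero}
Let $O$ be an open ball in a component of $F$ on which $\xi\in\fk$ is not identically zero. Then $b_\xi(f,f)\neq0$ for some $f\in\cF$ with $\sh f\subset O$.
\end{lemma}

\begin{proof}
Choose $x\in M_O\cap M_+$ with $\xi(x)\neq0$, and a connected open neighbourhood $\Omega\subset M_O\cap M_+$ of $x$. Choose a null covector $k$ at $x$. In the case of gravity we require $k(\xi(x))\neq0$.

Let $\chi_1,\chi\in C_{\rm c}^\infty(\Omega)$, with $\chi_1=1$ near $x$ and $\chi=1$ near $\supp\chi_1$. With $C_0$ from Lemma \ref{lem:pdo}, put $\Pi=(1-C_0K^*)\chi_1$. Then $K^*\Pi=0$, because the range of $K^*\chi_1$ is orthogonal to $\Kill(\Omega)$. So $\Pi$ maps smooth sections into $\cF$, with shadows in $O$. Its principal symbol at $(x,\pm k)$ is a projection onto $N=\Ker\sigma(K^*)(x,k)$.

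If the claim fails, polarization gives $\Pi^*\cL_\xi G\,\Pi=0$. Now $G$ is a Fourier integral operator associated with the null geodesic relation. Its principal symbol at the diagonal point $(x,k;x,k)$ is a non-zero multiple of the identity \cite{DH,IS}. It follows that the bilinear form $(\cdot,\sigma(\cL_\xi)\,\cdot)$ vanishes on $N$.

For gravity, $\sigma(\cL_\xi)={\rm i}k(\xi)\neq0$. The space $N$ contains the transverse traceless tensors, on which the fibre metric is non-degenerate. For Yang--Mills theory, $\sigma(\cL_\xi)=-{\rm ad}\,\xi(x)$, which is non-zero because $\fg$ is semisimple. The space $N$ contains $e\otimes\fg$ for a spacelike covector $e$ orthogonal to $k$. In both cases we have a contradiction.
\end{proof}

\begin{proposition}\label{prop:indep}
Suppose that a finite sum $\sum_\alpha y_\alpha Q^\alpha$, with $y_\alpha\in\cP_E$, commutes with $A(f)$ for all $f\in\cF$. Then $y_\alpha=0$ for all $\alpha\neq0$. In particular the $Q^\alpha$ are linearly independent over $\cP_E$.
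\end{proposition}

\begin{proof}
There are $f_1,\dots,f_d\in\cF$, with disjoint shadows, such that the linear forms $\xi\mapsto b_\xi(f_k,f_k)$ are a basis of $\fk^*$. To find them, fix $d$ disjoint balls in each component of $F$. Given $f_1,\dots,f_{k-1}$, take $\xi\neq0$ annihilated by their linear forms, and apply Lemma \ref{lem:nonzero} in a ball that has not been used.

For $z\in\cc^d$, the automorphism $\exp(\sum z_k\delta_{f_k})$ of $\cP$ fixes $\cP_E$ and the given sum. Since $b_\xi(f_k,f_l)=0$ for $k\neq l$, it maps $Q_\xi$ to
\[
Q_\xi+\textstyle\sum_kz_kA(\cL_\xi f_k)+\mu_\xi(z),\qquad\mu_\xi(z)=\frac12\sum_kz_k^2\,b_\xi(f_k,f_k).
\]
Let $n$ be the largest $|\alpha|$ with $y_\alpha\neq0$, and suppose $n\geq1$. The terms of degree $2n$ in $z$ give
\[
\textstyle\sum_{|\alpha|=n}y_\alpha\,\mu_{\xi_1}(z)^{\alpha_1}\cdots\mu_{\xi_d}(z)^{\alpha_d}=0 .
\]
The map $z\mapsto(\mu_{\xi_a}(z))_a$ is onto $\cc^d$. So all these $y_\alpha$ vanish, a contradiction.
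\end{proof}

\subsection{Proof of Theorem \ref{thm:crossed}}
Lift the $Y_i$ to $\hat Y_i\in\cO(E)$. By \eqref{eq:span} and Prop.~\ref{prop:flat}, every $X\in\cO(E)$ has an expansion
\[
X=\sum_{k,i,\alpha}x_{k,i,\alpha}\,\lambda^k\,\hat Y_i\,\hat q^\alpha,\qquad x_{k,i,\alpha}\in\cc,
\]
with finitely many non-zero coefficients for each $k$. Conversely, every such series defines an element of $\cO(E)$. By \eqref{eq:gauss},
\begin{equation}\label{eq:image}
\iota X=\sum_{k,i,\alpha}x_{k,i,\alpha}\,\lambda^{k+|\alpha|}\,(\iota\hat Y_i)\,\hat Q^\alpha .
\end{equation}
Suppose that not all coefficients vanish, and let $n$ be the least value of $k+|\alpha|$ among the non-zero ones. Then $\iota X=\lambda^nX'$, where
\begin{equation}\label{eq:lead}
X'\bmod\lambda=\sum_{k+|\alpha|=n}x_{k,i,\alpha}\,y_i\,Q^\alpha .
\end{equation}
This is a finite sum, and it is non-zero by Prop.~\ref{prop:indep}. As $\cO$ has no torsion, $\iota X\neq0$. This proves (1).

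It also shows that every non-zero element of $\Olim(E)$ has the form \eqref{eq:lead}. Conversely, every finite combination of the $y_iQ^\alpha$ arises in this way: take $n$ large and $k=n-|\alpha|$. Together with Prop.~\ref{prop:indep}, this proves (2). Statement (4) follows from (2), Lemma \ref{lem:taub} and Prop.~\ref{prop:indep}.

It remains to prove (3). By \eqref{eq:central} and Prop.~\ref{prop:flat}, $[\hat q_\xi,\hat Y_i]=\lambda Y'$ for some $Y'\in\cO(E)$. Applying $\iota$ and dividing by $\lambda$ gives $[\hat Q_\xi,\iota\hat Y_i]=\iota Y'$, so $[Q_\xi,y_i]\in\cP_E$. Finally, $[Q_\xi,Q_\eta]-Q_{[\xi,\eta]}$ belongs to the algebra $\Olim(E)$. By Lemma \ref{lem:taub} and the Jacobi identity it commutes with $A(f)$ for all $f\in\cF$. By (2) and Prop.~\ref{prop:indep} it lies in $\cP_E$.\qed

\begin{remark}
The proof shows that the coefficients $x_{k,i,\alpha}$ are unique. So \eqref{eq:image} describes $\iota\cO(E)$ at every order, and the $Y_iq^\alpha$ are a basis of $\cP(E)$. If $\fk\neq0$, the linearized map $\cP(E)\to\cP$ is therefore not injective. The interaction restores injectivity.
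\end{remark}

\section{Haag duality}\label{sec:duality}

The field algebras $\fA(Z)$ were defined as commutants. This does not imply duality for the observables, since an element of $(\iota\cO(E))'$ commutes only with the closed elements of $\fA(E)$, and only up to exact terms. Moreover, if $\fk\neq0$ then Prop.~\ref{prop:flat} is not available near $F$. The next lemma replaces it.

\begin{lemma}\label{lem:dual}
Let $0<\delta<\delta'\leq\delta_*$, and let $Y\in\fW$ have ghost number $0$. Suppose that $s_0Y$ is localized in $F_\delta$, and that $\partial_uY$ is exact for every physical $u$ supported in $E_\delta$. Then $Y\in\fW(U_{\delta'})+s_0\fW$.
\end{lemma}

\begin{proof}
Choose $\delta<\delta_1<\delta_2<\delta'$.

\emph{Step 1.} We show that $s_0Y$ vanishes on $\cZ(F_\delta,U_{\delta_1})$. Let $\phi=(A,c,\bar c)$ belong to this space. Since $s_0Y$ is localized in $F_\delta$, we may assume $\bar c=0$. The solution $K^*A$ is supported in $E_\delta$, and $\Kill(E_\delta)=0$. By Prop.~\ref{prop:ops}(2), $K^*A=K^*A'$ for some $A'$ supported in $E_\delta$. Replacing $A$ by $A-A'$, we may assume that $A$ is physical. Then
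\[
(s_0Y)(\phi)=(\partial_{Kc}Y)(A).
\]
As $c$ is a Killing field near $F_\delta$, the physical solution $Kc$ is supported in $E_\delta$. So $\partial_{Kc}Y$ is exact and vanishes at $A$. By Prop.~\ref{prop:exact}, $s_0Y=s_0Y_1$ with $Y_1\in\fW(U_{\delta_1})$.

\emph{Step 2.} The element $X=Y-Y_1$ is closed. For physical $A$ it satisfies
\begin{equation}\label{eq:inv}
X(A+Kc)=X(A),\qquad X(A+u)=X(A),
\end{equation}
for all $c\in\cS_0$ and all physical $u$ supported in $E_{\delta_1}$.

Take $B$, $m$ and $p$ for the pair $F_{\delta_2}\subset U_{\delta'}$, and let $p$ act on $\cS_1$. For every $A\in\cS_1$, the solution $K^*mpA$ is supported in the compact set $\Sigma\setminus U_{\delta_2}\subset E_{\delta_1}$. Let $C'$ be the operator $C$ of Prop.~\ref{prop:ops} for this pair, and put
\[
e=(1-C'K^*)\,m\,p .
\]
Then $eA$ is physical, and it agrees with $pA$ near $F_{\delta_1}$. It depends only on the Cauchy data of $A$ near a compact subset of $U_{\delta'}$. So $Y_2(\phi)=X(eA)$ defines an element of $\fW(U_{\delta'})$.

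The solution $pKc=K(c-BKc)$ vanishes near $F_{\delta_2}$. Hence $eKc$ is physical and supported in $E_{\delta_1}$. By \eqref{eq:inv}, $Y_2$ is invariant under $A\mapsto A+Kc$, so it is closed.

If $A$ is physical then so is $pA=A-KBA$, and $eA-pA$ is supported in $E_{\delta_1}$. By \eqref{eq:inv} again, $Y_2(A)=X(A)$. Thus $X-Y_2$ is exact by Prop.~\ref{prop:exact}(2), and $Y\in Y_1+Y_2+s_0\fW$.
\end{proof}

\begin{theorem}\label{thm:duality}
Assume Hypotheses \ref{hyp:brst} and \ref{hyp:region}. Then the commutant of $\iota\cO(E)$ in $\cO$ is $\bigcap_{\delta>0}\iota\cO(U_\delta)$.
\end{theorem}

\begin{proof}
Let $X$ belong to the intersection, and let $Y\in\fA(E)$ be closed. Modulo $\lambda^n$, the element $Y$ lies in $\fA(Z)$ for some compact $Z\subset E$. Choose a representative of $X$ in $\fA(U_\delta)$, with $U_\delta\cap Z=\emptyset$. Lemma \ref{lem:net}(3) gives $[X,\iota Y]\in\lambda^n\cO$. Since $n$ is arbitrary, $[X,\iota Y]=0$.

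Conversely, let $X\in\fW\lam$ represent an element of the commutant, and let $0<\delta\leq\delta_*$. We construct numbers $0<\delta_k<\delta$ and decompositions
\begin{equation}\label{eq:ind}
X=X^{(k)}+sT^{(k)}+\lambda^kY^{(k)},\qquad X^{(k)}\in\fA(F_{\delta_k}),
\end{equation}
such that $X^{(k+1)}\equiv X^{(k)}$ and $T^{(k+1)}\equiv T^{(k)}$ modulo $\lambda^k$. In the limit we obtain a representative of $X$ in $\fA(U_\delta)$. For $k=0$ take $Y^{(0)}=X$ and $\delta_0=\delta/2$.

Assume \eqref{eq:ind}, and write $Y=Y^{(k)}$. Then $\lambda^ksY=-sX^{(k)}$, so $sY\in\fA(F_{\delta_k})$. By Lemma \ref{lem:net}(1), $s_0Y_0$ is localized in $F_{\delta_k}$.

Let $u$ be physical and supported in $E_{\delta_k}$. By Prop.~\ref{prop:flat}, $l_u$ is the leading coefficient of a closed element $\hat l\in\fA(E_{\delta_k})\subset\fA(E)$. This element commutes with $X^{(k)}$, and $[\hat l,X]$ is exact by assumption. Hence $\lambda^k[\hat l,Y]$ is exact. Since $\cO$ has no torsion, $[\hat l,Y]$ is exact, and so is its leading coefficient $\partial_uY_0$.

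Choose $\delta_k<\delta'<\delta_{k+1}<\delta$. Lemma \ref{lem:dual} gives $Y_0=Y'+s_0T'$ with $Y'\in\fW(U_{\delta'})$. With $\epsilon=\delta_{k+1}-\delta'$, put
\[
X^{(k+1)}=X^{(k)}+\lambda^k\alpha_\epsilon Y',\qquad T^{(k+1)}=T^{(k)}+\lambda^kT'.
\]
Then \eqref{eq:ind} holds for $k+1$.
\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{Regions without symmetries}
Suppose that, in addition to Hypothesis \ref{hyp:region}, the interior of $F$ has no Killing fields. Then $\fk=0$, and Thm.~\ref{thm:crossed} gives $\Olim(E)=\cP_E\cong\cP(E)$. No order of perturbation theory gives access to more than the linearized observables of $E$. By Prop.~\ref{prop:flat}, every linearized observable of the interior of $F$ is the leading term of an observable that commutes with $\cO(E)$, in agreement with \cite{BBPSV,ACMP}. Thm.~\ref{thm:duality} adds that nothing localized elsewhere commutes with $\cO(E)$.

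\subsection{Flat Yang--Mills backgrounds}
Take a flat connection whose holonomy fixes no non-zero element of $\fg$, and let $F$ be a small closed ball. Removing $F$ does not change the fundamental group, so $\Kill(E)=0$, whereas $\fk=\fg_\cc$. Thus $\Olim(E)=\cP_E*\mathcal U(\fg_\cc)$. The commuting linearized colour fluxes around $F$ are replaced by the non-commuting colour charges of the gluons in $F$.

\subsection{Gravity near a point of constant curvature}
Let $(M,g)$ be a quotient of the Milne universe, $g=-d\tau^2+\tau^2g_\Sigma$ with $(\Sigma,g_\Sigma)$ a closed hyperbolic manifold. It is flat. It has no Killing fields, since a cocompact lattice fixes no non-zero element of the Poincar\'e algebra. Let $F$ be a small closed ball. Killing fields on a shell around $F$ extend over $F$, so $\Kill(E)=0$. The algebra $\fk$ is the complexified Poincar\'e algebra. By Thm.~\ref{thm:crossed}, an observer in $E$ has access to the energy, momentum, angular momentum and boost charges of $F$. These charges and $\cP_E$ generate the whole weak-coupling limit.

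Although it has only ten more generators, the exterior algebra behaves quite differently from $\cP_E$. The latter commutes with all linearized observables of $F$. In the interacting theory we have the following form of the dressing theorem of \cite{DG1}.

\begin{proposition}
In the case of gravity, suppose that $\Kill(\Sigma)=0$ and that $g$ has constant curvature near $x\in\Sigma$. If $F$ is a sufficiently small closed ball around $x$, then $(\iota\cO(\Sigma\setminus F))'=\cc\lam$.
\end{proposition}

\begin{proof}
Let $B_r$ be the closed ball of radius $r$ around $x$. Fix $r_0$ so small that $B_{2r_0}$ is a smooth ball in the region of constant curvature. Killing fields on a shell in $B_{2r_0}$ extend over the enclosed ball. So $B_r$ satisfies Hypothesis \ref{hyp:region} for $r\leq r_0$.

Choose a real Killing field $\xi$ near $B_{r_0}$ that is spacelike at $x$, with $dt(\xi)>0$ at $x$. Flowing for a short time moves $x$ to a point of $M_+$ that is spacelike to $x$. Hence there are a neighbourhood $\Omega$ of $x$ in $M$ and a radius $r>0$ with the following properties. During this flow, $\Omega\cap M_+$ stays in $M_+$ with shadow in $B_{r_0}$. At the end, its shadow misses $B_r$. Decreasing $r$, we may assume $B_{2r}\subset\Omega$. Let $F=B_r$ and $E=\Sigma\setminus F$.

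Let $X$ commute with $\iota\cO(E)$. It suffices to show that $X_0\in\cP$ is constant, since we can then subtract the constant, divide by $\lambda$ and repeat. The element $X_0$ commutes with $\Olim(E)$. This algebra contains the charge $Q_\xi$ of Thm.~\ref{thm:crossed} for the larger ball $B_{r_0}$.

Suppose that $X_0$ has degree $n\geq1$ as a polynomial on physical solutions. Then
\[
\Theta(u_1,\dots,u_n)=\partial_{u_1}\cdots\partial_{u_n}X_0
\]
is a non-zero multilinear form on physical solutions. It vanishes if some $u_k$ is of the form $Kc$ or is supported in $E$. Let $f_1,\dots,f_n\in\Ker K^*$ be supported in $\Omega\cap M_+$. By Lemma \ref{lem:taub} and the Jacobi identity, $\Theta(Gf_1,\dots,Gf_n)$ does not change when all $f_k$ are moved by the flow of $\xi$. At the end of the flow the $Gf_k$ are supported in $E$. So $\Theta(Gf_1,\dots,Gf_n)=0$.

Now let $u$ be any physical solution, and let $U$ be the interior of $B_{2r}$. Take $m$ from Prop.~\ref{prop:ops} for the pair $F\subset U$. Then $K^*mu$ is supported in the shell $U\setminus F$. It pairs to zero with the Killing fields of the shell, because these extend to $U$. By Prop.~\ref{prop:ops}(2) for the shell, we can correct $mu$ there to a physical solution $v$. It is supported in $U$ and equals $u$ near $F$.

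Let $\theta$ be a switching function with $d\theta$ supported just above $\Sigma$, and put
\[
f=[D,\theta]v-K[K^*,\theta]v .
\]
Then $f$ is supported in $\Omega\cap M_+$, $K^*f=0$, and $Gf-v\in K\cS_0$. So $u$ can be replaced by $Gf$ in any argument of $\Theta$. Hence $\Theta=0$, a contradiction.
\end{proof}

\end{document}
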